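\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\sirr}{stab.irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb P}

\title{The stable degree of irrationality of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
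\keywords{Degree of irrationality, $K3$ surfaces, degeneracy loci, Hilbert schemes}
\subjclass[2020]{14E05, 14J28, 14J60}

\begin{document}

\begin{abstract}
Stapleton conjectured that the degree of irrationality of a very general $K3$ surface $S$ of genus $g$ grows like $g^{1/2}$. We show that this is false for the stable degree of irrationality: if $S$ has Picard rank one and $k=\lfloor g^{1/3}\rfloor$, then $S\times\PP^k$ has a dominant rational map to $\PP^{k+2}$ of degree at most $(1+o(1))g^{1/3}$. In genus $12$ the threefold $S\times \PP^1$ has degree of irrationality $3$. The maps come from degeneracy loci of morphisms between stable bundles of consecutive ranks. We also obtain bounds for the Hilbert schemes and the powers of $S$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety. Its \emph{degree of irrationality} $\irr(X)$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$. The corresponding measure of the failure of stable rationality, introduced by Bastianelli \cite{Bas}, is the \emph{stable degree of irrationality}
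\[
\sirr(X)=\min\bigl\{\irr(X\times\PP^k)\ \big|\ k\ge0\bigr\}.
\]
Note that $\irr(X\times\PP^k)$ is non-increasing in $k$. We refer to \cite{CM} for a survey of measures of irrationality.

\textbf{The curve case.} A variety dominating a curve $C$ has degree of irrationality at least the gonality of $C$ \cite{HM}. Hence $\sirr(C)=\irr(C)$, and nothing is gained by stabilizing. The two invariants also agree for very general hypersurfaces of large degree \cite{Bas,Yang}.

\smallskip
A central problem of the subject is to find the growth rate of $\irr(S)$ for a very general $K3$ surface $S$ of genus $g$. Unboundedness was conjectured in \cite[Conjecture~4.2]{BDELU}. Stapleton \cite{Sta} proved that $\irr(S)=O(g^{1/2})$ and conjectured a lower bound of the same order. Using rank two bundles, Moretti \cite{Mor} improved the constant, and reached degree $d$ in genus $2+2(d-1)(d-2)$. Moretti and Rojas \cite{MR} then proved $\irr(S)\le4$ for $g\le14$, and a further optimization by Oyanedel is reported in the introduction of \cite{Mor}. To our knowledge, no upper bound of order smaller than $g^{1/2}$ was known for either $\irr(S)$ or $\sirr(S)$. Our main result lowers the exponent for the second invariant.

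\begin{thmIntr}\label{main}
Let $(S,L)$ be a $K3$ surface of genus $g$ with $\Pic(S)=\mathbb Z\cdot L$, and let $k=\lfloor g^{1/3}\rfloor$. Then
\[
\sirr(S)\le\irr(S\times\PP^k)\le\bigl(1+o(1)\bigr)\,g^{1/3}\qquad\text{as }g\to\infty,
\]
uniformly in $S$. For every $g\ge2$ one has $\irr(S\times\PP^k)\le(9g)^{1/3}+13$.
\end{thmIntr}

Thus the stable form of Stapleton's conjecture is false. Either the conjecture itself fails, or the ratio $\irr(S)/\sirr(S)$ grows at least like $g^{1/6}$. In any case, an obstruction that depends only on the stable birational class of $S$ cannot give a lower bound for $\irr(S)$ of order greater than $g^{1/3}$. We do not decide between the two alternatives, and we do not prove that the exponent $1/3$ is optimal.

The construction is most efficient along a cubic sequence of genera.

\begin{thmIntr}\label{series}
Let $(S,L)$ be a $K3$ surface of genus $g=d(d-1)^2$ with $d\ge2$ and $\Pic(S)=\mathbb Z\cdot L$. Then
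\[
\irr(S\times\PP^{d-2})\le d.
\]
If $g=12$, then $\irr(S\times\PP^1)=\sirr(S)=3$.
\end{thmIntr}

Our starting point is Moretti's description of the fibers of a map $S\dashrightarrow\PP^2$ as zero loci of sections of a rank two bundle. We replace such a section by a morphism $\varphi:A\to B$ between bundles of ranks $r$ and $r+1$. Fix a space $W$ of such morphisms, of dimension $r+2$. A line in a fiber of $A$ imposes $r+1$ linear conditions on $W$, so we may hope for a rational map
\[
\PP(A)\dashrightarrow\PP(W)=\PP^{r+1},\qquad \lambda\longmapsto\text{the morphism which kills }\lambda .
\]
Its fibers should be the degeneracy loci of the morphisms in $W$. We take for $A$ and $B$ stable bundles with determinant $L^\vee$ and minimal $c_2$. Then the length of the degeneracy locus is about $g/r^2$, while $\dim\Hom(A,B)$ is $g/r^2-O(r)$. We can therefore increase $r$ until it has order $g^{1/3}$.

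The difficulty is to show that this map exists and is generically finite. The bundle $A^\vee\otimes B$ has rank $r(r+1)$ but only $O(r)$ sections, so it is far from globally generated and Bertini-type theorems do not apply. We use the symplectic form of $S$ instead.

The ingredients have a history. Projective spaces of morphisms between stable sheaves appear in Yoshioka's work \cite{Yos99} and as exceptional loci of wall-crossings \cite{BM,Bak}. The use of the symplectic form to bound families of zero-cycles is due to Mumford \cite{Mum}, and it was applied to second Chern classes on $K3$ surfaces by O'Grady and Voisin \cite{OG,Voi}. We combine it with a dimension formula of Bayer, Chen and Jiang \cite{BCJ}. The map in genus $12$ is implicit in the geometry of the Fano threefold $V_{22}$; see Remark~\ref{v22}.

The same method applies in higher dimension.

\begin{thmIntr}\label{higher}
Let $(S,L)$ be a $K3$ surface of genus $g$ with $\Pic(S)=\mathbb Z\cdot L$. Then:
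\begin{enumerate}
\item for fixed $n$ and $g\to\infty$, one has $\sirr(S^{[n]})\le(1+o(1))\,(n^2g)^{n/3}/n!$;
\item if $g=4n-2$, then $\irr(S^{[n]})\le\binom{2n}{n}$;
\item $\lim_{m\to\infty}\irr(S^m)^{1/m}\le(1+o(1))\,g^{1/3}$ as $g\to\infty$.
\end{enumerate}
\end{thmIntr}

The last two statements involve no stabilization. The cases $n=2,3$ of the second one are due to Moretti \cite{Mor}, who remarked that they can be generalized.

\textbf{Structure of the paper.} Section~\ref{s1} constructs rational maps from suitable pairs of bundles on any surface. In Section~\ref{s2} we find such pairs on $K3$ surfaces. Theorems~\ref{main} and~\ref{series} are proved in Section~\ref{s3}, and Theorem~\ref{higher} in Section~\ref{s4}. We work over $\mathbb C$, and $\PP(-)$ always parametrizes lines.

\section{Constructing rational maps via pairs of bundles}\label{s1}

\begin{setup}\label{setup1}
In this section:
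\begin{itemize}
\item $S$ is a smooth projective surface;
\item $A$ and $B$ are vector bundles on $S$ of ranks $r\ge1$ and $r+1$;
\item $P=\PP(\Hom(A,B))$;
\item for $[\varphi]\in P$ and $x\in S$, the integer $k_x(\varphi)$ is the dimension of the kernel of the map of fibers $\varphi(x):A(x)\to B(x)$.
\end{itemize}
If $k_x(\varphi)=0$ for all but finitely many $x$, we define the \emph{excess} of $\varphi$ as
\[
e(\varphi)=\sum_{x\,:\,k_x(\varphi)\ge1}\left(\binom{k_x(\varphi)+1}{2}-1\right).
\]
\end{setup}

The excess vanishes exactly when all the kernels have dimension at most one. For every integer $k\ge1$ we have $\binom{k+1}2-1=\frac12(k-1)(k+2)\ge2(k-1)$, so
\begin{equation}\label{excess}
\sum_{x\,:\,k_x(\varphi)\ge1}\bigl(k_x(\varphi)-1\bigr)\le\frac{e(\varphi)}2 .
\end{equation}

\begin{defn}\label{adm}
The pair $(A,B)$ is \emph{$d$-admissible} if:
\begin{itemize}
\item[(i)] for every $[\varphi]\in P$ there are at most $d$ points $x$ with $k_x(\varphi)\ge1$;
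\item[(ii)] for every $j$, the locus $P_j=\{[\varphi]\in P\mid e(\varphi)=j\}$ has codimension at least $j$ in $P$.
\end{itemize}
\end{defn}

Under (i), the loci $\{k_x(\varphi)\ge k\}\subset P\times S$ with $k\ge 1$ are closed and finite over $P$. Hence $e$ is a constructible function, and (ii) makes sense.

\begin{prop}\label{construction}
Let $(A,B)$ be $d$-admissible, and let $n\ge1$ satisfy $n(r+1)\le\dim P$. Then
\[
\irr\bigl(S^{[n]}\times\PP^{n(r-1)}\bigr)\le\binom dn .
\]
\end{prop}

\begin{proof}
Set $t=n(r+1)$. Let $\Pi\subset\PP(A)^n$ be the open set of tuples $\lambda=(\lambda_1,\dots,\lambda_n)$ of lines $\lambda_i\subset A(x_i)$ lying over distinct points $x_i$. It is irreducible of dimension $t$. Choose a general linear subspace $\Lambda=\PP(W)\subset P$ of dimension $t$. By (ii), the locus $\Lambda_j=\Lambda\cap P_j$ has dimension at most $t-j$. Consider
\[
I=\bigl\{(\lambda,[\varphi])\in\Pi\times\Lambda\ \big|\ \varphi(\lambda_i)=0\text{ for all }i\bigr\}.
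\]

\smallskip\noindent\emph{The projection to $\Lambda$.}
The fiber of $I$ over $[\varphi]$ is the disjoint union of the varieties $\prod_i\PP(\ker\varphi(x_i))$, taken over the ordered $n$-tuples of distinct points at which $\varphi$ is not injective. Over $\Lambda_0$ it consists of at most $n!\binom dn$ points. Over $\Lambda_j$ it has dimension at most $j/2$, by \eqref{excess}. So the part $I'\subset I$ lying over $\Lambda\setminus\Lambda_0$ satisfies
\[
\dim I'\le\max_{j\ge1}\,(t-j+j/2)<t,
\]
and $\dim I\le t$.

\smallskip\noindent\emph{The projection to $\Pi$.}
The fiber of $I$ over $\lambda$ is the projectivized kernel of
\[
W\longrightarrow\bigoplus_{i=1}^n\Hom\bigl(\lambda_i,B(x_i)\bigr).
\]
The source has dimension $t+1$ and the target has dimension $t$, so the kernel is never zero. Since $\dim I\le\dim\Pi$, it is a line for $\lambda$ in a dense open set. Let $\Pi^\circ$ be this open set with the closure of the image of $I'$ removed. It is non-empty because $\dim I'<t$, and it is stable under the symmetric group $\mathfrak S_n$.

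The kernel defines an $\mathfrak S_n$-invariant morphism $\psi:\Pi^\circ\to\Lambda$ whose graph lies in $I\setminus I'$. Every fiber of $\psi$ therefore has at most $n!\binom dn$ points, and $\psi$ is dominant since $\dim\Pi^\circ=\dim\Lambda$. As $\mathfrak S_n$ acts freely, $\psi$ descends to a dominant morphism $\Pi^\circ/\mathfrak S_n\to\Lambda$ of degree at most $\binom dn$.

Finally, $\PP(A)$ is birational over $S$ to $S\times\mathbb A^{r-1}$. Over the locus of reduced cycles in $\mathrm{Sym}^nS$, the variety $\mathrm{Sym}^n(S\times\mathbb A^{r-1})$ is a vector bundle of rank $n(r-1)$, by \'etale descent. Hence $\Pi^\circ/\mathfrak S_n$ is birational to $S^{[n]}\times\PP^{n(r-1)}$.
\end{proof}

\begin{rem}
For $r=n=1$, the map $\psi$ is the one that \cite{Mor} attaches to the rank two bundle $A^\vee\otimes B$ and its three-dimensional space of sections $W$.
\end{rem}

\section{Admissible pairs on $K3$ surfaces}\label{s2}

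From now on $S$ is a $K3$ surface with $\Pic(S)=\mathbb Z\cdot L$, where $L$ is ample and $L^2=2g-2$. We fix a non-zero holomorphic $2$-form $\sigma$. The Mukai vector of a sheaf $F$ is $v(F)=(\rk F,\,c_1(F),\,\rk F+\ch_2(F))$, and
\[
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's,\qquad \chi(F,G)=-\langle v(F),v(G)\rangle .
\]
For torsion-free sheaves with $c_1=-L$, slope semistability, slope stability and Gieseker stability coincide. We use the following two results. For the first see \cite{Muk}, \cite{Yos01} and \cite[Chapter~10]{Huy}, and for the second see \cite[\S2.4]{BCJ}.

\begin{thm}[Mukai, Yoshioka and others]\label{moduli}
Let $v=(r,-L,s)$ with $r\ge1$. The moduli space $M(v)$ of stable sheaves with Mukai vector $v$ is non-empty if and only if $\langle v,v\rangle+2=2(g-rs)$ is non-negative. In that case it is smooth of pure dimension $2(g-rs)$, and Mukai's $2$-form on it is non-degenerate.
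\end{thm}

\begin{thm}[Bayer--Chen--Jiang]\label{local}
Let $\ell,k\ge1$. In the punctual Hilbert scheme of ideals of colength $\ell$ in $\mathbb C[[x,y]]$, the ideals which need at least $k+1$ generators form a locus of dimension $\ell-\binom{k+1}2$. The locus is empty if this number is negative.
\end{thm}

\begin{setup}\label{setup2}
Fix $r\ge1$ and divide $g$ by $r$ and by $r+1$:
\[
g=rs+a=(r+1)s'+b,\qquad 0\le a\le r-1,\quad 0\le b\le r .
\]
We set
\[
d=s-s'+1,\qquad N=d-a-b,\qquad M=M(r,-L,s),\qquad M'=M(r+1,-L,s').
\]
By Theorem~\ref{moduli}, the spaces $M$ and $M'$ are non-empty, of dimensions $2a$ and $2b$.
\end{setup}

Part (2) of the next lemma is a standard argument with neighboring slopes; compare \cite{Yos99}.

\begin{lem}\label{basic}
Let $A\in M$ and $B\in M'$. Then:
\begin{enumerate}
\item $A$ and $B$ are locally free, and $\dim\Hom(A,B)\ge N+1$;
\item every non-zero $\varphi:A\to B$ fits into an exact sequence
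\[
0\longrightarrow A\xrightarrow{\ \varphi\ }B\longrightarrow\mathcal I_{Z_\varphi}\longrightarrow0
\]
with $Z_\varphi\in S^{[d]}$, and the minimal number of generators of $\mathcal I_{Z_\varphi}$ at $x$ is $k_x(\varphi)+1$;
\item if $N\ge r+1$, then $[\varphi]\mapsto Z_\varphi$ is a finite morphism $\PP(\Hom(A,B))\to S^{[d]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The double dual of $A$ is stable, with Mukai vector $(r,-L,s+q)$, where $q$ is the length of $A^{\vee\vee}/A$. Theorem~\ref{moduli} gives $a-rq\ge0$, so $q=0$. The same argument applies to $B$.

We normalize slopes so that $\mu(L)=1$. Then $\mu(A)=-\frac1r<-\frac1{r+1}=\mu(B)$, so $\mathrm{Ext}^2(A,B)=\Hom(B,A)^\vee=0$. Therefore
\[
\dim\Hom(A,B)\ge\chi(A,B)=2-2g+rs'+(r+1)s=2-a-b+s-s'=N+1 .
\]

(2) Suppose that the image of $\varphi$ has rank $p\le r$ and first Chern class $-cL$. Stability of $B$ gives $c\ge1$, and stability of $A$ gives $-c/p\ge-1/r$. Thus $r\le cr\le p\le r$, so $p=r$ and $\varphi$ is injective.

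Let $F\subset B$ be the saturation of $A$. The class $c_1(F/A)$ is a non-negative multiple of $L$, while $c_1(F)$ is a negative multiple of $L$ by stability of $B$. Hence $c_1(F/A)=0$, and $F/A$ has finite length. As $A$ is locally free, we get $F\subset F^{\vee\vee}=A$. So $B/A$ is torsion-free, with Mukai vector $(1,0,s'-s)=(1,0,1-d)$. It is therefore the ideal sheaf of a subscheme of length $d$. Its fiber at $x$ is the cokernel of $\varphi(x)$, which has dimension $k_x(\varphi)+1$.

(3) The universal morphism is injective on each copy of $S$, so its cokernel is a flat family of ideal sheaves. This gives a morphism from a projective space to $S^{[d]}$, which is either finite or constant. We have $\dim\Hom(A,B)\ge r+2>\rk B$. So, for any $x\in S$, any given line in $A(x)$ is killed by some $\varphi\ne0$, and then $x\in Z_\varphi$. The subschemes $Z_\varphi$ cover $S$, and the morphism is not constant.
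\end{proof}

We recall how a family of sheaves induces a $2$-form on its base. Let $T$ be a smooth affine variety and let $\mathcal F$ be a coherent sheaf on $T\times S$, flat over $T$. Take the K\"unneth component of $\ch_2(\mathcal F)\in H^2(T\times S,\Omega^2_{T\times S})$ in $H^0(\Omega^2_T)\otimes H^2(\mathcal O_S)$, and pair it with $\sigma$. This gives a form $\omega_{\mathcal F}\in H^0(\Omega_T^2)$ with the following properties.
\begin{itemize}
\item[(F1)] It is additive in short exact sequences and compatible with base change, as $\ch_2$ is.
\item[(F2)] If $\mathcal F$ is a family of stable sheaves inducing an \'etale map $T\to M(v)$, then $\omega_{\mathcal F}$ is a non-zero constant multiple of the pullback of Mukai's form. In particular it is non-degenerate; see \cite[\S\S10.3--10.4]{HL}.
\item[(F3)] Let $\mathcal Z\subset T\times S$ be a flat family of finite subschemes whose cycle is $\sum_i\ell_i\Gamma_i$, where $\Gamma_i$ is the graph of a morphism $x_i:T\to S$. Then $\omega_{\mathcal I_{\mathcal Z}}=-\sum_i\ell_i\,x_i^*\sigma$, since $\ch_2(\mathcal I_{\mathcal Z})=-[\mathcal Z]$.
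\end{itemize}

The following estimate is the heart of the paper.

\begin{prop}\label{key}
Assume $N\ge r+1$. Then there is a $d$-admissible pair $(A,B)\in M\times M'$ with $\dim\PP(\Hom(A,B))=N$.
\end{prop}

\begin{proof}
Condition (i) of Definition~\ref{adm} holds for every pair, by Lemma~\ref{basic}(2). To obtain (ii) we let the pair vary.

Choose irreducible affine varieties $U_1$ and $U_2$, \'etale over $M$ and $M'$, which carry universal bundles. Let $\mathcal A$ and $\mathcal B$ be the pullbacks of these bundles to $U_1\times U_2\times S$. Let $U\subset U_1\times U_2$ be a dense affine open set over which the spaces $\Hom(\mathcal A_u,\mathcal B_u)$ form a vector bundle, and let $\mathcal P\to U$ be its projectivization. We have $\dim U=2(a+b)$, and by (F2) the form
\[
\tau=\omega_{\mathcal B}-\omega_{\mathcal A}
\]
is non-degenerate on $U$. Let $\mathcal P_j\subset\mathcal P$ be the constructible set where the excess equals $j$. We claim that
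\begin{equation}\label{claim}
\dim\mathcal P_j\le d+a+b-j\qquad\text{for all }j\ge0 .
\end{equation}

Let $T$ be an irreducible locally closed subvariety of $\mathcal P$ contained in $\mathcal P_j$. To bound its dimension, we may replace it by a smooth affine variety which is \'etale over a dense open subset. We can thus assume that there is an exact sequence of $T$-flat sheaves
\begin{equation}\label{family}
0\longrightarrow\mathcal A_T\longrightarrow\mathcal B_T\longrightarrow\mathcal I_{\mathcal Z}\longrightarrow0
\end{equation}
on $T\times S$, all twists by line bundles from $T$ having been trivialized. We can also assume that the support of $\mathcal Z$ is the disjoint union of the graphs of morphisms $x_1,\dots,x_m:T\to S$, and that the length $\ell_i$ of $\mathcal Z$ and the dimension $k_i\ge1$ of the kernel at $x_i$ are constant on $T$. Then
\[
\sum_{i=1}^m\ell_i=d,\qquad\sum_{i=1}^m\binom{k_i+1}2=m+j .
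\]
Let $\xi:T\to S^m\times U$ be given by the $x_i$ and the projection to $U$.

\smallskip\noindent\emph{The image of $\xi$.}
The $2$-form $\Omega=\sum_i\ell_i\,\mathrm{pr}_i^*\sigma+\mathrm{pr}_U^*\tau$ on $S^m\times U$ is non-degenerate. Applying (F1) and (F3) to \eqref{family} gives $\xi^*\Omega=0$. So the image of the differential of $\xi$ is isotropic at every point. By generic smoothness,
\[
\dim\xi(T)\le\tfrac12\dim(S^m\times U)=m+a+b .
\]

\smallskip\noindent\emph{The fibers of $\xi$.}
On a fiber of $\xi$ the two bundles are fixed, so the fiber maps to $S^{[d]}$ with finite fibers by Lemma~\ref{basic}(3). Its image consists of subschemes supported at $m$ fixed points. At the $i$-th point they have length $\ell_i$, and their ideals need $k_i+1$ generators by Lemma~\ref{basic}(2). By Theorem~\ref{local}, the fiber has dimension at most
\[
\sum_{i=1}^m\left(\ell_i-\binom{k_i+1}2\right)=d-m-j .
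\]

Adding the two estimates proves \eqref{claim}. Only finitely many $\mathcal P_j$ are non-empty. So for general $u\in U$ and every $j\ge0$, the fiber of $\mathcal P_j$ over $u$ has dimension at most
\[
(d+a+b-j)-2(a+b)=N-j .
\]
These fibers cover $\PP(\Hom(\mathcal A_u,\mathcal B_u))$, which has dimension at least $N$ by Lemma~\ref{basic}(1). Its dimension is therefore exactly $N$, and (ii) holds.
\end{proof}

Propositions~\ref{construction} and~\ref{key} give the following criterion, from which all our upper bounds follow.

\begin{cor}\label{criterion}
In Set-up~\ref{setup2}, suppose that $N\ge n(r+1)$ for some $n\ge1$. Then
\[
\irr\bigl(S^{[n]}\times\PP^{n(r-1)}\bigr)\le\binom dn .
\]
In particular, if $N\ge r+1$, then $\irr(S\times\PP^{r-1})\le d=\lfloor\frac gr\rfloor-\lfloor\frac g{r+1}\rfloor+1$.
\end{cor}

\section{The upper bound}\label{s3}

It remains to choose $r$. The definitions in Set-up~\ref{setup2} give
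\begin{equation}\label{dformula}
d=1+\frac{g}{r(r+1)}-\frac ar+\frac b{r+1},\qquad\text{so that}\qquad \frac g{r(r+1)}<d<\frac g{r(r+1)}+2 .
\end{equation}
The table compares the genera in which degree $d$ is reached by \cite{Mor} and by Theorem~\ref{series}.
\[
\begin{array}{l|c|c|c|c|c|c|c}
d&3&4&5&6&7&10&d\\ \hline
\irr(S)\le d&6&14&26&42&62&146&2+2(d-1)(d-2)\\
\sirr(S)\le d&12&36&80&150&252&810&d(d-1)^2
\end{array}
\]
We begin with the second series, for which both bundles are rigid.

\begin{proof}[Proof of Theorem~\ref{series}]
Take $r=d-1$. Then $g=r^2(r+1)$, so $s=r(r+1)$, $s'=r^2$ and $a=b=0$. Thus $s-s'+1=N=r+1$, and Corollary~\ref{criterion} gives $\irr(S\times\PP^{d-2})\le d$.

For $g=12$ it remains to show that $\sirr(S)\ge3$. The variety $S\times\PP^k$ is not rational, since it carries the pullback of $\sigma$. A map of degree $2$ to $\PP^{k+2}$ would give a birational involution $\iota$ of $S\times\PP^k$. As $S$ is not uniruled, $\iota$ descends to a birational self-map of $S$, which is an automorphism. A $K3$ surface of Picard rank one and genus at least $3$ has no non-trivial automorphism \cite[Chapter~15, Corollary~2.12]{Huy}. So the pullback of $\sigma$ is $\iota$-invariant, and its trace is a non-zero holomorphic $2$-form on $\PP^{k+2}$. This is impossible.
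\end{proof}

\begin{rem}\label{v22}
A general prime Fano threefold $V_{22}$ of genus $12$ parametrizes twisted cubics in a $\PP^3$; see \cite{Sch}, which builds on work of Mukai. The same $\PP^3$ parametrizes the twisted cubics lying on $V_{22}$ \cite{KS}. A hyperplane section $S\subset V_{22}$ meets a general one of the latter in three points, so the incidence variety over $S$ is a triple cover of $\PP^3$. Theorem~\ref{series} produces such covers in genera where no smooth prime Fano threefold exists.
\end{rem}

For arbitrary $g$ we need values of $r$ for which both remainders are small.

\begin{lem}\label{equi}
Fix $0<\alpha<\beta$ and $0<\varepsilon<1$. For every sufficiently large $g$ there is an integer $r\in[\alpha g^{1/3},\beta g^{1/3}]$ such that the fractional parts of $g/r$ and of $g/(r+1)$ are both smaller than $\varepsilon$.
\end{lem}

\begin{proof}
Put $G=g^{1/3}$. It suffices to show that the points $(g/r,\,g/(r+1))$, for $\alpha G\le r\le\beta G$, become equidistributed in $\mathbb R^2/\mathbb Z^2$ as $g\to\infty$. By Weyl's criterion we must prove, for each fixed $(h,h')\in\mathbb Z^2\setminus\{0\}$, that
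\[
\Sigma=\sum_{\alpha G\le r\le\beta G}\exp\bigl(2\pi iF(r)\bigr)=o(G),\qquad\text{where}\quad F(x)=\frac{hg}x+\frac{h'g}{x+1}.
\]
We use van der Corput's estimates \cite[Theorems~5.9 and~5.11]{Tit}. On an interval of length $X\ge1$, such a sum is $O(X\delta^{1/2}+\delta^{-1/2})$ if $|F''|\asymp\delta$, and it is $O(X\delta^{1/6}+X^{1/2}\delta^{-1/6})$ if $|F'''|\asymp\delta$.

If $h+h'\ne0$, then $|F'''(x)|=6g\,|hx^{-4}+h'(x+1)^{-4}|\asymp G^{-1}$ on our interval, so $\Sigma=O(G^{5/6})$. If $h+h'=0$, then $|F''(x)|=2g|h|\,(x^{-3}-(x+1)^{-3})\asymp G^{-1}$, so $\Sigma=O(G^{1/2})$.
\end{proof}

\begin{cor}\label{choice}
Fix $n\ge1$ and $0<\varepsilon<1/2$. For every sufficiently large $g$ there is an integer $1\le r\le(g/n)^{1/3}$ for which the numbers of Set-up~\ref{setup2} satisfy
\[
N\ge n(r+1)\qquad\text{and}\qquad d\le(1-2\varepsilon)^{-2}(n^2g)^{1/3}+2 .
\]
\end{cor}

\begin{proof}
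Put $R=(g/n)^{1/3}$. By Lemma~\ref{equi} there is an integer $r\in[(1-2\varepsilon)R,(1-\varepsilon)R]$ with $a<\varepsilon r$ and $b<\varepsilon(r+1)$. The upper bound on $d$ follows from \eqref{dformula}, because $g/R^2=(n^2g)^{1/3}$. On the other hand $g=nR^3\ge n(1+3\varepsilon)r^3$, so \eqref{dformula} also gives $d>n(1+3\varepsilon)(r-1)$. Therefore
\[
N>n(1+3\varepsilon)(r-1)-\varepsilon(2r+1),
\]
and the right-hand side exceeds $n(r+1)$ once $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The asymptotic bound follows from Corollaries~\ref{criterion} and~\ref{choice} with $n=1$, since $\varepsilon$ is arbitrary and $r-1\le\lfloor g^{1/3}\rfloor$. The choice of $r$ does not depend on $S$.

We now prove the explicit bound. For $g=2,3$, the choice $r=1$ gives $N=2$ and $d=g$. For $g\ge4$, let $r\ge1$ be the largest integer with $(3r-1)r(r+1)\le g$. By \eqref{dformula} we have $d\ge3r$, and hence $N\ge3r-(r-1)-r=r+1$. By maximality $g<(3r+2)(r+1)(r+2)$, so
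\[
d<\frac{(3r+2)(r+2)}r+2=3r+10+\frac4r\le3r+14 .
\]
Moreover $3r^3\le g$. Thus $d\le3r+13\le(9g)^{1/3}+13$ and $r\le g^{1/3}$, and Corollary~\ref{criterion} applies.
\end{proof}

\begin{rem}
No other choice of $r$ improves the leading constant. If $N\ge r+1$, then $r+a\le d-1$, and \eqref{dformula} gives
\[
g\le(r+1)\bigl(r(d-1)+a\bigr)\le(r+1)(r+a)(d-1)\le d(d-1)^2 .
\]
This is a limitation of Corollary~\ref{criterion}, and not a lower bound for $\sirr(S)$.
\end{rem}

\section{Applications in higher dimension}\label{s4}

\begin{proof}[Proof of Theorem~\ref{higher}]
(1) Choose $r$ as in Corollary~\ref{choice}. Corollary~\ref{criterion} gives $\sirr(S^{[n]})\le\binom dn\le d^n/n!$, and the claim follows since $\varepsilon$ is arbitrary.

(2) Take $r=1$. Then $s=4n-2$, $s'=2n-1$ and $a=b=0$, so $d=N=2n=n(r+1)$. Corollary~\ref{criterion} gives $\irr(S^{[n]})\le\binom{2n}n$.

(3) The limit exists because $\irr(X\times Y)\le\irr(X)\irr(Y)$. Choose $k$ with $\irr(S\times\PP^k)=\sirr(S)$. If $Y$ is any variety of dimension $q\ge k$, composing maps of minimal degree
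\[
S\times Y\dashrightarrow S\times\PP^{q}\dashrightarrow\PP^{q+2}
\]
shows that $\irr(S\times Y)\le\sirr(S)\cdot\irr(Y)$. In particular $\irr(S^{m+1})\le\sirr(S)\cdot\irr(S^m)$ as soon as $2m\ge k$. The limit is therefore at most $\sirr(S)$, and Theorem~\ref{main} concludes the proof.
\end{proof}

\end{document}
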